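\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HG}{\mathcal{H}_{\Gamma}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The linearized local Calder\'on problem]{An elementary approach to the linearized local Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann: on a smooth bounded domain in $\R^n$, $n\geq 2$, products of harmonic functions which are zero on a given closed proper part of the boundary span a dense subspace of $L^1$. We differentiate a Green kernel many times with respect to its pole and sum the squares. The argument rests on the maximum principle, unique continuation for harmonic functions and the Weierstrass approximation theorem. It needs neither analytic microlocal analysis nor Runge approximation.
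\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}
Calder\'on's problem \cite{C} is to recover the conductivity of a body from the voltages and currents observed on its surface. For smooth conductivities it reduces to finding the potential $q$ in the equation $-\Delta u+qu=0$ from the Dirichlet-to-Neumann map \cite{SU}. The derivative of this map at $q=0$, in the direction $f$, is the bilinear form $\int fuv\,dx$ on harmonic functions. The linearized problem is therefore a question about the density of the products $uv$. When the whole boundary is accessible, Calder\'on's harmonic exponentials answer it.

In the local problem a part $\Gamma$ of the boundary is out of reach, and solutions must vanish there. The nonlinear local problem was solved in dimension two in \cite{IUY}. In higher dimensions we refer to the survey \cite{KS}, and to the solution for smooth conductivities announced in \cite{O}. As observed in \cite{BLU}, the latter does not appear to give the density of products. That question was settled by Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU}, and the purpose of this note is to give a simpler proof of their theorem.

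\begin{thm}\label{thm:main}
Let $\Omega\subset\R^n$, $n\geq 2$, be bounded, open and connected, with smooth boundary, and let $\Gamma\subsetneq\partial\Omega$ be closed. Write $\HG$ for the space of harmonic functions $u\in C^\infty(\overline\Omega)$ with $u|_\Gamma=0$. If $f\in L^1(\Omega)$ and
\begin{equation}\label{eq:cancel}
   \int_\Omega f\,uv\,dx=0\qquad\text{for all }u,v\in\HG,
\end{equation}
then $f=0$ almost everywhere. Consequently, the products $uv$ with $u,v\in\HG$ span a dense subspace of $L^p(\Omega)$ for $1\leq p<\infty$.
\end{thm}

The last assertion follows from the first by the Hahn--Banach theorem. Its case $p=1$ is \cite[Theorem 1.1]{DKSU}.

The original proof first applies a Kelvin transform. It then estimates the Segal--Bargmann transform of $f$ by means of corrected harmonic exponentials, and spreads the resulting decay as in the proof of Kashiwara's Watermelon theorem. This shows that $f=0$ near a boundary point, and Runge approximation on a family of subdomains carries the conclusion inside. Sj\"ostrand and Uhlmann \cite{SjU}, and recently Busch, Liimatainen and Uhlmann \cite{BLU}, have treated operators with analytic coefficients when the accessible part of the boundary is analytic. They use analytic WKB constructions and FBI transforms, combined in \cite{BLU} with Runge approximation. Our argument is specific to the Laplacian, but it requires none of these tools.

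\subsection{The moment approach}
The squares of the derivatives of order $k$ of a point source at $a$ add up to a radial function, namely a multiple of $|x-a|^{-2m}$ with $m=k+n-2$. Suppose that $a$ lies at distance $d$ from the support of $f$, and at a larger distance $D$ from the part of the boundary where the source has to be corrected. By the maximum principle the correction has relative size $(d/D)^m$, and the cancellation \eqref{eq:cancel} leads to
\begin{equation}\label{eq:idea}
   \int f(x)\,|x-a|^{-2m}\,dx=O\big((dD)^{-m}\big),\qquad m\to\infty.
\end{equation}
This improves on the trivial bound $O(d^{-2m})$. It forces $f$ to vanish up to distance $\sqrt{dD}>d$ from $a$, which contradicts the definition of $d$.

We have not found the estimate \eqref{eq:idea} in the literature, but the ingredients around it are known. The correction by a boundary cutoff is used in \cite{DKSU} for exponentials. The integral of $f$ against two Green kernels, and its unique continuation in the poles, also appear in \cite{DKSU}, where the technique is credited to Alessandrini, Isozaki and Uhlmann; see also \cite{AK}. Solutions with poles of high order were used for boundary determination by Alessandrini \cite{A}. When there is no correction, our integral is that of Lavrent'ev's equation (see \cite{Ko}), the moments in \eqref{eq:idea} vanish, and the argument is essentially the one behind M.~Riesz's uniqueness theorem for potentials \cite{R,IM}. Finally, Lemma \ref{lem:moments} combines two classical devices. One is Phragm\'en's proof of the theorem on bounded moments (see \cite{MR} and \cite[Chapter VI]{Y}). The other is differentiation with respect to the centre of a sphere, as in \cite[Chapter VI]{CH} and \cite[Chapter I]{H}. All the steps are proved below.

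\section{Reduction to a local result}

Let $f$ satisfy the assumptions of Theorem \ref{thm:main}. Extend it by zero to $\R^n$, and let $S\subset\overline\Omega$ be its support as a distribution. Fix an open ball $B_0$ centred on $\partial\Omega$ whose closure misses $\Gamma$. Fix also $\chi\in C^\infty(\partial\Omega)$ with $0\leq\chi\leq1$, equal to $1$ on $\Gamma$ and to $0$ on $B_0\cap\partial\Omega$. The set
\[
   W=\Omega\cup B_0
\]
is bounded, open, connected and disjoint from $\supp\chi$. We put
\[
   d(a)=\dist(a,S),\qquad D(a)=\dist(a,\R^n\setminus W).
\]

Recall that every $g\in C^\infty(\partial\Omega)$ has a harmonic extension in $C^\infty(\overline\Omega)$. By the maximum principle, its value at $x\in\Omega$ is $\int g\,d\omega_x$ for a probability measure $\omega_x$ on $\partial\Omega$, the harmonic measure. Let $E(x)=|x|^{2-n}$ if $n\geq3$, and $E(x)=\log|x|$ if $n=2$. For $x\in\Omega$ and $a\in W\setminus\{x\}$ define
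\begin{equation}\label{eq:G}
   G(x,a)=E(x-a)-\int_{\supp\chi}\chi(y)E(y-a)\,d\omega_x(y).
\end{equation}
This formula shows two things.
\begin{itemize}
\item[(i)] If $a\in B_0\setminus\overline\Omega$, then $G(\cdot,a)\in\HG$.
\item[(ii)] $G$ is harmonic in $a$. Each of its derivatives in $a$ is bounded when $x\in S\cap\Omega$ and $a$ stays in a compact subset of $W\setminus S$.
\end{itemize}
By (ii) we may differentiate
\[
   F(a,b)=\int_\Omega f(x)\,G(x,a)\,G(x,b)\,dx,\qquad a,b\in W\setminus S,
\]
under the integral sign. In particular $F$ is a harmonic function of $(a,b)$. The local result is the following.

\begin{thm}\label{thm:local}
Let $U\subset W\setminus S$ be an open set such that $F=0$ on $U\times U$. Then $d(a)\geq D(a)$ for every $a\in U$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The open set $B_0\setminus\overline\Omega\subset W\setminus S$ is not empty. Let $U$ be a connected component of $W\setminus S$ which meets it. By (i) and \eqref{eq:cancel}, $F(a,b)=0$ for $a,b\in B_0\setminus\overline\Omega$. Unique continuation then gives $F=0$ on the connected set $U\times U$.

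Let $z\in W\cap\overline U$, and take $a\in U$ with $|a-z|<D(z)/2$. The open ball $B(a,D(a))$ contains $z$. By Theorem \ref{thm:local} it lies in $W\setminus S$, and hence in $U$. Thus $U$ is both open and closed in $W$. It follows that $U=W$, so $S$ does not meet $\Omega$.
\end{proof}

\section{Harmonic multipoles}

It remains to prove Theorem \ref{thm:local}, and we begin with the estimate \eqref{eq:idea}. Write $\nabla^k u$ for the vector formed by the $n^k$ derivatives $\partial_{i_1}\cdots\partial_{i_k}u$, and $|\nabla^ku|$ for its Euclidean norm. For every $k\geq1$ there is a constant $c_k>0$ such that
\begin{equation}\label{eq:radial}
   |\nabla^kE(x)|=c_k|x|^{-m},\qquad m=k+n-2.
\end{equation}
This is clear for $k=1$. It passes from $k$ to $k+1$ because the components of $\nabla^kE$ are harmonic, so that
\[
   |\nabla^{k+1}E|^2=\tfrac12\Delta|\nabla^kE|^2=m(2m+2-n)\,c_k^2\,|x|^{-2m-2},
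\]
and $m(2m+2-n)>0$.

\begin{lem}\label{lem:estimate}
Let $U$ be as in Theorem \ref{thm:local}. If $a\in U$ and $d(a)\leq D(a)$, then for all integers $m\geq n-1$
\[
   \bigg|\int f(x)\,|x-a|^{-2m}\,dx\bigg|\leq3\|f\|_{L^1}\big(d(a)D(a)\big)^{-m}.
\]
\end{lem}

\begin{proof}
Let $k=m-n+2$. Applying $(\nabla_a\cdot\nabla_b)^k$ to the identity $F=0$ and setting $b=a$, we obtain
\begin{equation}\label{eq:squares}
   \int_\Omega f(x)\,|\nabla_a^kG(x,a)|^2\,dx=0.
\end{equation}
By \eqref{eq:G} and \eqref{eq:radial}, we have $c_k^{-1}\nabla_a^kG(x,a)=V(x)-w(x)$, where the two terms come from the source and from its correction, and satisfy
\[
   |V(x)|=|x-a|^{-m},\qquad
   |w(x)|\leq\int_{\supp\chi}|y-a|^{-m}\,d\omega_x(y)\leq D(a)^{-m}.
\]
Now \eqref{eq:squares} reads
\[
   \int_\Omega f\,|V|^2\,dx=\int_\Omega f\,\big(2V\cdot w-|w|^2\big)\,dx.
\]
On $S\cap\Omega$ both $|V|$ and $|w|$ are at most $d(a)^{-m}$. The factor in parentheses is therefore bounded there by $3d(a)^{-m}D(a)^{-m}$.
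\end{proof}

\section{A moment argument}

We now turn the bound on the moments into information on the support.

\begin{lem}\label{lem:moments}
Let $f\in L^1(\R^n)$, and let $A$ be an open set disjoint from $\supp f$. Assume that there are constants $C,R>0$ such that
\[
   \bigg|\int f(x)\,|x-a|^{-2m}\,dx\bigg|\leq CR^{-2m}
\]
for all $a\in A$ and all integers $m\geq n-1$. Then $f=0$ almost everywhere on $B(a,R)$ for every $a\in A$.
\end{lem}

\begin{proof}
Let $a\in A$ and $0<r<R$. The functions
\[
   \varphi_m(x)=1-\exp\Big(-\frac{r^{2m}}{|x-a|^{2m}}\Big)
\]
take values in $[0,1]$, and converge almost everywhere to the characteristic function of $B(a,r)$ as $m\to\infty$. For fixed $m$ the exponential series converges uniformly on $\supp f$, so that
\[
   \bigg|\int f\varphi_m\,dx\bigg|\leq C\sum_{j\geq1}\frac{(r/R)^{2mj}}{j!}
   =C\big(e^{(r/R)^{2m}}-1\big)\longrightarrow0.
\]
By dominated convergence, the function $g=f$ satisfies
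\begin{equation}\label{eq:balls}
   \int_{B(a,r)}g\,dx=0\qquad\text{for all }a\in A\text{ and }0<r<R.
\end{equation}

Next, let $g$ be any locally integrable function satisfying \eqref{eq:balls}. For the same $a$ and $r$, Fubini's theorem gives
\[
   \int g(x)\,\big(r^2-|x-a|^2\big)_+\,dx=\int_0^r2s\int_{B(a,s)}g\,dx\,ds=0.
\]
The weight on the left is Lipschitz in $a$, and differentiable unless $|x-a|=r$. We may therefore differentiate with respect to $a_j$ under the integral sign, and we find
\[
   \int_{B(a,r)}(x_j-a_j)\,g(x)\,dx=0.
\]
Hence $x_jg$ satisfies \eqref{eq:balls} as well. By induction, $\int_{B(a,r)}Pf\,dx=0$ for every polynomial $P$. The Weierstrass approximation theorem shows that $f=0$ almost everywhere on $B(a,r)$, and $r<R$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Suppose that $d(a_0)<D(a_0)$ for some $a_0\in U$. Since $d(a_0)>0$, we can choose $R>0$ so that the open set
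\[
   A=\big\{a\in U:\ d(a)^2<R^2<d(a)D(a)\big\}
\]
contains $a_0$. On $A$ we have $d<D$ and $(dD)^{-m}\leq R^{-2m}$. By Lemma \ref{lem:estimate}, the assumption of Lemma \ref{lem:moments} holds with $C=3\|f\|_{L^1}$. So $f$ vanishes on $B(a_0,R)$, which contradicts $d(a_0)<R$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\begin{rem}
The smoothness of $\partial\Omega$ served only to solve the Dirichlet problem and to ensure that $B_0\setminus\overline\Omega$ is not empty. The same proof, with a continuous cutoff $\chi$, therefore applies to bounded Lipschitz domains if $C^\infty(\overline\Omega)$ is replaced by $C(\overline\Omega)$ in the definition of $\HG$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{A} G.~Alessandrini, \textit{Singular solutions of elliptic equations and the determination of conductivity by boundary measurements}, J. Differential Equations, \textbf{84} (1990), 252--272.

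\bibitem{AK} G.~Alessandrini, K.~Kim, \textit{Single-logarithmic stability for the Calder\'on problem with local data}, arXiv:1202.5485 (2012).

\bibitem{BLU} L.~Busch, T.~Liimatainen, G.~Uhlmann, \textit{Density of products of solutions and the linearized Calder\'on problem in an analytic background}, preprint arXiv:2610.19288 (2026).

\bibitem{C} A.~P.~Calder\'on, \textit{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat., Rio de Janeiro (1980), 65--73.

\bibitem{CH} R.~Courant, D.~Hilbert, \textit{Methods of mathematical physics II}, Interscience, 1962.

\bibitem{DKSU} D.~Dos Santos Ferreira, C.~E.~Kenig, J.~Sj\"ostrand, G.~Uhlmann, \textit{On the linearized local Calder\'on problem}, Math. Res. Lett., \textbf{16} (2009), 955--970; arXiv:0905.0530.

\bibitem{H} S.~Helgason, \textit{The Radon transform}, second edition, Birkh\"auser, 1999.

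\bibitem{IM} J.~Ilmavirta, K.~M\"onkk\"onen, \textit{Unique continuation of the normal operator of the X-ray transform and applications in geophysics}, arXiv:1909.05585 (2019).

\bibitem{IUY} O.~Imanuvilov, G.~Uhlmann, M.~Yamamoto, \textit{The Calder\'on problem with partial data in two dimensions}, J. Amer. Math. Soc., \textbf{23} (2010), 655--691.

\bibitem{KS} C.~E.~Kenig, M.~Salo, \textit{Recent progress in the Calder\'on problem with partial data}, arXiv:1302.4218 (2013).

\bibitem{Ko} M.~Yu.~Kokurin, \textit{Completeness of asymmetric products of harmonic functions and uniqueness of the solution to the Lavrent'ev equation in inverse wave sounding problems}, Izv. Math., \textbf{86} (2022), 1123--1142.

\bibitem{MR} J.~Mikusi\'nski, C.~Ryll-Nardzewski, \textit{A theorem on bounded moments}, Studia Math., \textbf{13} (1953), 51--55.

\bibitem{O} OpenAI, \textit{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, github.com/openai/math (2026).

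\bibitem{R} M.~Riesz, \textit{Int\'egrales de Riemann--Liouville et potentiels}, Acta Sci. Math. (Szeged), \textbf{9} (1938), 1--42.

\bibitem{SjU} J.~Sj\"ostrand, G.~Uhlmann, \textit{Local analytic regularity in the linearized Calder\'on problem}, Anal. PDE, \textbf{9} (2016), 515--544.

\bibitem{SU} J.~Sylvester, G.~Uhlmann, \textit{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math., \textbf{125} (1987), 153--169.

\bibitem{Y} K.~Yosida, \textit{Functional analysis}, sixth edition, Springer-Verlag, 1980.

\end{thebibliography}
\end{document}
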